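\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Complete quaternionic-K\"ahler manifolds with a conformal-Killing $2$-form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We classify the complete, simply connected quaternionic-K\"ahler manifolds of dimension $4n\geq 8$ which carry a non-Killing conformal-Killing $2$-form. This removes compactness from a theorem of David and Pontecorvo. For non-zero scalar curvature we also obtain the local classification.

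\section{Introduction}

The conformal-Killing equation is overdetermined, and one solution may be enough to identify the metric. For a $2$-form $\psi$ on a Riemannian manifold $(M^m,g)$ it reads
\begin{equation}\label{ck}
\nabla_Y\psi=\frac13\, i_Yd\psi-\frac1{m-1}\,Y\wedge\delta\psi,\quad\forall Y\in TM.
\end{equation}
A solution with $\delta\psi=0$ is called Killing. David and Pontecorvo \cite{DP} showed that $\HH P^n$ is the only compact quaternionic-K\"ahler manifold of dimension $4n\geq8$ with a non-Killing solution. Without compactness, David \cite{D} prolonged (\ref{ck}) for the forms which are {\it compatible}, i.e.\ sections of $S^2H\oplus S^2E$. She bounded their dimension by $(n+1)(2n+3)$ and proved that, for non-zero scalar curvature, a non-parallel one forces the holonomy $\mathrm{Sp}(n)\mathrm{Sp}(1)$. Here we assume neither compactness nor compatibility, and we determine the metrics. We write the reduced scalar curvature as $\nu=4\epsilon$ and rescale so that $\epsilon\in\{0,\pm1\}$. Two constructions with $\epsilon=\pm1$ enter the answer.

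For the first, let $\lambda\in\{0,\pm1\}$. A {\it $\lambda$-structure} on a manifold $L^{4n-1}$ consists of a splitting $TL=\mathcal D\oplus\mathcal R$, with $\mathcal D$ a quaternionic Hermitian bundle of rank $n-1$, and an $\im\HH$-valued $1$-form $\eta$ with kernel $\mathcal D$, such that
$$
d\eta+\lambda\,\eta\wedge\eta=\Omega_0 .
$$
Here $\Omega_0=2\im\ip\cdot\cdot$ and $g_0=\re\ip\cdot\cdot$ on $\mathcal D$, both extended by zero on $\mathcal R$. For $\lambda=1$ this is a $3$-Sasakian structure. For $\lambda=0$, examples are the products of $\RR^3$ with hyper-K\"ahler manifolds whose K\"ahler forms are exact. On the product of an interval with $L$ we consider
\begin{equation}\label{model}
g=dt^2+a^2g_0+a^2b^2|\eta|^2,\qquad a(t)>0,\quad b=a'>0,\quad b^2+\epsilon a^2=\lambda .
\end{equation}

For the second, let $V$ be a right quaternionic vector space of dimension $n+2$ with a non-degenerate Hermitian form. Its {\it index} is the number of negative squares. Let $A$ be an {\it invertible} skew-Hermitian endomorphism of $V$. Denote by $P_A$ the set of lines $H=x\HH$ such that
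$$
\epsilon\ip xx>0,\qquad \ip x{Ax}=0,\qquad \ip{Ax}{Ax}\neq0,
$$
and $E=\{x,Ax\}^\perp$ is positive definite. The flow $e^{tA}$ acts on $P_A$ without fixed points. The {\it horizontal} spaces $\mathrm{Hom}_\HH(H,E)\subset TP_A$ are complementary to the orbits, and their natural metric descends to the local orbit spaces. These are quaternionic-K\"ahler quotients in the sense of \cite{GL}. If $P_A$ is connected, $M_A$ denotes the orbit space of the lifted flow on its universal cover. We call $A$ {\it tame} if, for some $c>0$,
\begin{equation}\label{tame}
\ip{Ax}{Ax}\leq c^2\ip xx,\quad\forall x\in V.
\end{equation}
Tame endomorphisms are listed in Lemma \ref{normal}. Our main results are the following.

\begin{thm}\label{main}
A complete, simply connected quaternionic-K\"ahler manifold of dimension $4n\geq8$ carries a conformal-Killing $2$-form which is not Killing if and only if it is homothetic to one of the following.
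\begin{enumerate}
\item $(\nu>0)$ The projective space $\HH P^n$.
\item $(\nu=0)$ The flat space $\HH^n$, or the hyper-K\"ahler quotient of $\HH^n\times\HH$ by a flow $(z,w)\mapsto(e^{ia_1t}z_1,\dots,e^{ia_nt}z_n,w+t)$ with all $a_j>0$.
\item $(\nu<0)$ The total space of $H\to N$, where $N^{4n-4}$ is any complete, simply connected quaternionic-K\"ahler manifold with $\epsilon=-1$ whose bundle $H$ is globally defined. The metric is (\ref{model}), where $t$ is the norm on the fibres, $a=\cosh t$, $L$ is the unit sphere bundle, $-\eta$ is its connection form and $g_0=g_N$.
\item $(\nu<0)$ The product $\RR\times L$ with the metric $dt^2+e^{2t}g_0+e^{4t}|\eta|^2$, where $L$ is simply connected and has a $0$-structure with $g_0+|\eta|^2$ complete.
\item $(\nu<0)$ A space $M_A$, with $\epsilon=-1$, in one of these cases:
\begin{enumerate}
\item $V$ has index one, the group $\{e^{tA}\}$ is unbounded and $A$ is not tame.
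\item $\ip xx=-|x_0|^2+|x_1|^2+\dots+|x_{n+1}|^2$ and $A=\mathrm{diag}(ia_0,\dots,ia_{n+1})$, with all $a_j>0$. The set $I=\{j:a_j>a_0\}$ either has one element, or has several, in which case the $a_j$, $j\in I$, have a common value $a$ and $\exp\frac{2\pi A}{a-a_0}=\pm\mathrm{Id}$.
\item $V$ has index two, $A$ is tame and $A^2$ is not a multiple of $\mathrm{Id}$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{thm}\label{local}
Let $(M,g)$ be any quaternionic-K\"ahler manifold of dimension $4n\geq8$, with $\epsilon=\pm1$. Every conformal-Killing $2$-form on $M$ is compatible. If there is a non-zero one, then exactly one of the following holds.
\begin{enumerate}
\item[{\rm I.}] Near each point of an open dense set, $g$ has the form (\ref{model}).
\item[{\rm II.}] Near each point, $M$ is isometric to a local orbit space of some $P_A$.
\end{enumerate}
Conversely, all these metrics are quaternionic-K\"ahler and carry a non-zero conformal-Killing $2$-form. It is Killing only in case {\rm II} with $A^2\in\RR\,\mathrm{Id}$.
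\end{thm}

The paper is organized as follows. Section \ref{prel} fixes the notation. In Section \ref{types} we solve the integrability condition of (\ref{ck}) and find two types of solutions. Those of type I come from parallel sections of $H\oplus E$ and lead to (\ref{model}), see Section \ref{one}. Those of type II determine the curvature, and in Section \ref{two} we use them to develop $M$ into an orbit space of $P_A$. Section \ref{compl} decides which of these quotients are complete. Section \ref{flat} treats $\nu=0$ and finishes the proof of Theorem \ref{main}.

Many of the metrics above are known. Metrics of the form (\ref{model}) appear in \cite{AF,F} and are related to the joins of Swann \cite{Sw}. The quotients in item 2 are the Taubian-Calabi metrics \cite{GRG}, with weights. The four-dimensional analogue of case II is the description of self-dual Einstein Hermitian metrics as quotients \cite{AG,BCGP}. The paper \cite{BCGP} also studies their completeness, and gives references to Galicki's non-compact quotients. The idea of recovering a geometry as the quotient of a flat model by a flow is taken from Bryant \cite{B} and Cahen and Schwachh\"ofer \cite{CS}. In another direction, Moroianu and Semmelmann \cite{MS} recently found the simply connected compact symmetric spaces with a non-Killing solution of (\ref{ck}).

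The last Section gives the possible dimensions of the space of solutions when $\nu\ne0$. The largest value below David's bound is $(n-1)(2n-1)$.

\section{Preliminary material}\label{prel}

Manifolds are smooth and $M$ is connected, of dimension $4n\geq8$. We put $R_{Y,Z}=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ and $(\alpha\wedge\beta)(Y,Z)=\alpha(Y)\beta(Z)-\alpha(Z)\beta(Y)$. Vectors are identified with $1$-forms, and $2$-forms with skew endomorphisms by $\psi(Y,Z)=g(\psi Y,Z)$.\\

{\bf Quaternionic-K\"ahler manifolds.} These have holonomy contained in $\mathrm{Sp}(n)\mathrm{Sp}(1)$. They are Einstein, and $\nu=\mathrm{scal}/(4n(n+2))$. For the facts below see \cite{Sa}. We regard $H$ and $E$ as right quaternionic Hermitian bundles, of ranks $1$ and $n$. They are defined locally, with transition maps determined up to a common sign, and
$$
TM=\mathrm{Hom}_\HH(H,E),\qquad g(Y,Z)=\re(Y^*Z).
$$
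A pair $(\mu,\phi)\in\spp(H)\oplus\spp(E)$ acts on $TM$ by $Y\mapsto\phi Y-Y\mu$. This identifies $\spp(H)$ with the quaternionic bundle $Q$, the real form of $S^2H$, and $\spp(E)$ with its commutant in $\mathfrak{so}(TM)$, the real form of $S^2E$. The curvatures of $H$ and $E$ are
\begin{equation}\label{curv}
R^H_{Y,Z}=\epsilon(Y^*Z-Z^*Y),\qquad R^E_{Y,Z}=\epsilon(YZ^*-ZY^*)+W_{Y,Z}.
\end{equation}
The quaternionic-Weyl tensor $W$ is an algebraic curvature tensor with values in $\spp(E)$. In dimension four, needed only for the base $N$ in Theorem \ref{main}, we take (\ref{curv}) as the definition: $N$ is Einstein and half conformally flat, and $H$, $E$ are its spin bundles.

Consider $E$ as a complex bundle with its symplectic form $\omega$, and put $N_x=\omega(x,\cdot)x\in\spp(E)\otimes\CC$. Any algebraic curvature tensor with values in $\spp(E)$ has the form $W_{Y,Z}=W(YZ^*-ZY^*)$, where the endomorphism $W$ of $\spp(E)$ is given by a totally symmetric $4$-linear form $w$:
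$$
\omega(W(N_x)y,z)=w(x,x,y,z).
$$

{\bf The conformal-Killing equation.} Equation (\ref{ck}) is equivalent to
\begin{equation}\label{ck2}
(\nabla_Y\psi)Y=g(X,Y)Y-|Y|^2X,\quad\forall Y\in TM,
\end{equation}
for some vector field $X$, and then $X=\delta\psi/(4n-1)$. This notation is kept throughout. The next Lemma is classical (see \cite{T}).

\begin{lem}\label{stab}
The vector field $X$ is Killing and, at each point, the rotations $e^{t\psi}$ preserve the curvature tensor.
\end{lem}

\begin{proof}
Let $S$ be the symmetric part of $\nabla X$, which is trace-free. Differentiating (\ref{ck}) gives
$$
g([R_{Y,Z},\psi]Y,Z)=S(Y,Y)|Z|^2+S(Z,Z)|Y|^2-2S(Y,Z)g(Y,Z).
$$
As $g$ is Einstein, the trace over $Z$ gives $0=(4n-2)S(Y,Y)$. So the left hand side vanishes. This says that the algebraic curvature tensor $\psi\cdot R$ has zero sectional curvatures, hence is zero.
\end{proof}

\section{The two types of conformal-Killing $2$-forms}\label{types}

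We write a compatible $2$-form as $\psi Z=\phi Z+\frac12Z\mu$, with $\phi\in\spp(E)$ and $\mu\in\spp(H)$. In this Section we prove the following local result.

\begin{prop}\label{dich}
If $\nu\neq0$, every conformal-Killing $2$-form is compatible. For any $\nu$, a compatible form is conformal-Killing if and only if, for some vector field $X$,
\begin{equation}\label{first}
\nabla_Y\phi=YX^*-XY^*,\qquad\nabla_Y\mu=Y^*X-X^*Y.
\end{equation}
In this case there is a section $u$ of $\spp(E)$ such that
\begin{equation}\label{second}
\nabla_YX=\epsilon(\phi Y-Y\mu)+uY,
\end{equation}
and one of the following holds on all of $M$.

{\rm Type I:} $u=0$ and $W_{Y,Z}\,\phi=0$ for all $Y,Z$.

{\rm Type II:} $\phi$ is invertible and $u=\kappa B$, where $B=\phi^{-1}$ and $\kappa$ is a nowhere zero function. Moreover, $\kappa^4\det_\RR\phi$ is constant and
\begin{align}
W_{Y,Z}&=\kappa\big((BY)(BZ)^*-(BZ)(BY)^*-2g(BY,Z)B\big),\label{weyl}\\
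d\kappa(Y)&=2\kappa\, g(BX,Y).\label{dk}
\end{align}
\end{prop}

The proof is divided into three Lemmas.

\begin{lem}
If $\nu\neq0$, a conformal-Killing $2$-form $\psi$ is compatible.
\end{lem}

\begin{proof}
By Lemma \ref{stab}, $\mathrm{ad}_\psi$ preserves the image of the curvature operator. This image lies in $Q\oplus\spp(E)$, and it contains $Q$ because $\nu\neq0$. Let $\psi'$ be the part of $\psi$ orthogonal to $Q\oplus\spp(E)$. Then $[\psi',Q]$ is both contained in and orthogonal to this algebra. So $\psi'$ commutes with $Q$. It therefore lies in $\spp(E)$, and is zero.
\end{proof}

The next Lemma is due to David \cite[Section 3]{D}. We include a short proof in our notation.

\begin{lem}
A compatible form is conformal-Killing if and only if (\ref{first}) holds. Then (\ref{second}) holds with $u\in\spp(E)$, and
\begin{equation}\label{int}
[W(N),\phi]=[N,u]\quad\forall N\in\spp(E),\qquad\quad\nabla_Yu=W_{Y,X}.
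\end{equation}
\end{lem}

\begin{proof}
Substitution shows that (\ref{first}) implies (\ref{ck2}). Conversely, assume (\ref{ck2}). Then $\nabla\psi$ differs from the value prescribed by (\ref{first}) by a $3$-form $\beta$, all of whose contractions $i_Y\beta$ are compatible. For $J\in Q$, the identity
\begin{equation}\label{beta}
\beta(Y,JZ,U)=-\beta(Y,Z,JU)
\end{equation}
thus holds when $Z$ and $U$ span orthogonal quaternionic lines. Taking $Y=Z$, we see that $i_U\beta$ vanishes on each quaternionic line orthogonal to $U$. On such a line the forms in $Q$ and those in $\spp(E)$ have opposite duality, so $i_U\beta\in\spp(E)$. Now (\ref{beta}) holds for all vectors. Applied to the three pairs of arguments in turn, it gives $\beta=0$.

Define $u\in\mathrm{End}(TM)$ by (\ref{second}), and apply the Ricci identity to (\ref{first}). By (\ref{curv}) the terms in $\epsilon$ cancel. For $\mu$ there remains $\im(Y^*u(Z))=\im(Z^*u(Y))$. So $Ju$ is symmetric for all $J\in Q$, which means $u\in\spp(E)$. For $\phi$ there remains $[W_{Y,Z},\phi]=[YZ^*-ZY^*,u]$. The second relation (\ref{int}) is the $\spp(E)$-part of the formula $\nabla_Y(\nabla X)=R_{Y,X}$ for Killing fields.
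\end{proof}

\begin{lem}
A compatible conformal-Killing $2$-form is of type {\rm I} or of type {\rm II}.
\end{lem}

\begin{proof}
We first work at a point. With $N=N_x$, the first relation (\ref{int}) gives
$$
w(x,x,y,\phi y)=\omega(x,y)\,\omega(x,uy).
$$
Put $p(x)=\omega(x,ux)$. Differentiate in the direction $z$, once in $y$ and once in $x$, and then set $y=x$:
$$
w(x,x,z,\phi x)+w(x,x,x,\phi z)=\omega(x,z)p(x),\quad 2w(x,x,z,\phi x)=-\omega(x,z)p(x).
$$
Hence
\begin{equation}\label{key}
w(x,x,x,\phi z)=\tfrac32\,\omega(x,z)\,p(x).
\end{equation}
If $u=0$, this says that $W_{Y,Z}\phi=0$. If $u\neq0$, it shows that $\phi$ is injective. In that case put $q(x)=\omega(x,Bx)$. By (\ref{key}) the differential of $w(x,x,x,x)$ is $3p\,dq$, so $dp\wedge dq=0$. Thus every vector is an eigenvector of $\phi u$, and $u=\kappa B$ for a number $\kappa$, necessarily real. Consequently
\begin{equation}\label{square}
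w(x,x,x,x)=\tfrac32\,\kappa\, q(x)^2 .
\end{equation}
The right hand side of (\ref{weyl}) has values in $\spp(E)$ and satisfies the Bianchi identity and the first relation (\ref{int}). We have just seen that these properties determine $W$. This proves (\ref{weyl}).

In both cases $u\phi=\kappa\,\mathrm{Id}$, where $\kappa$ is a smooth function on $M$ with the same zeros as $u$. On $\{\kappa\neq0\}$, equation (\ref{first}) gives
$$
\nabla_YB=(BY)(BX)^*-(BX)(BY)^*,\qquad Y(\log{\det}_\RR\phi)=-8g(BX,Y).
$$
Comparing $\nabla_Y(\kappa B)=W_{Y,X}$ with (\ref{weyl}) we obtain (\ref{dk}). So the continuous function $\kappa^4\det_\RR\phi$ is locally constant wherever it is non-zero. It is therefore constant, and $u$ vanishes everywhere or nowhere.
\end{proof}

\section{Forms of type I}\label{one}

In this Section $\epsilon=\pm1$. By (\ref{second}), a non-zero form of type I is not Killing.

\begin{prop}\label{propone}
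If $M$ has a non-zero form of type {\rm I}, then $g$ has the form (\ref{model}) near each point of an open dense set. Every metric (\ref{model}) is quaternionic-K\"ahler and has such a form. The complete, simply connected manifolds with $\epsilon=-1$ which have such a form are those in items 3 and 4 of Theorem \ref{main}.
\end{prop}

We use the standard connection
$$
D_Y(h,e)=(\nabla_Yh-\epsilon Y^*e,\ \nabla_Ye+Yh)
$$
on $\mathcal T=H\oplus E$. It preserves the Hermitian form $\epsilon|h|^2+|e|^2$ and, by (\ref{curv}), its curvature is $R^D=0\oplus W$.

\begin{lem}\label{parallel}
Let $M$ be simply connected. It has a non-zero form of type {\rm I} if and only if $\mathcal T$ is globally defined and has a non-zero parallel section. If the parallel sections have quaternionic dimension $k$, the forms of type {\rm I} have real dimension $k(2k+1)$.
\end{lem}

\begin{proof}
Equations (\ref{first}) and (\ref{second}) with $u=0$ say that the skew-Hermitian endomorphism
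$$
\Psi=\begin{pmatrix}\mu&-X^*\\ \epsilon X&\phi\end{pmatrix}
$$
of $\mathcal T$ is parallel. Then $[R^D,\Psi]=0$ gives $W_{Y,Z}X=0$. Since also $W_{Y,Z}\phi=0$, we have $R^D\Psi=0$. So the image of $\Psi$ is a flat parallel subbundle. Its non-zero vectors, taken up to sign, form a global flat bundle, which has a parallel section $\pm s$ if $\Psi\neq 0$. Requiring the local representatives $s$ to match fixes the signs of the transition maps, so $\mathcal T$ is global.

The image of any parallel $\Psi$ is now spanned by parallel sections. If $s_1,\dots,s_k$ is a basis of these, the parallel $\Psi$ are exactly the sums $\sum s_jq_{jl}\ip{s_l}{\cdot}$ with $(q_{jl})\in\spp(k)$.
\end{proof}

\begin{lem}\label{warp}
If $s=(h,e)\neq0$ is parallel, then $g$ has locally the form (\ref{model}) on the open dense set where $h\neq0$ and $e\neq0$. After scaling $s$, one has $a=|e|$ and $b=|h|$. Conversely, (\ref{model}) is quaternionic-K\"ahler with $\nu=4\epsilon$, and has such a section.
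\end{lem}

\begin{proof}
We have
\begin{equation}\label{he}
\nabla_Yh=\epsilon Y^*e,\qquad\nabla_Ye=-Yh,
\end{equation}
so neither $h$ nor $e$ vanishes on an open set. Put $a=|e|$, $b=|h|$, and scale $s$ so that the constant $\lambda=b^2+\epsilon a^2$ lies in $\{0,\pm1\}$. Let $h_0=h/b$ and define quaternion-valued forms by
$$
\nabla h_0=h_0\sigma,\qquad\vartheta(Y)=-\ip e{Yh_0}/a,\qquad\Omega(Y,Z)=2\im\ip{Yh_0}{Zh_0}.
$$
By (\ref{he}), $\re\vartheta=da/b$, and we write this closed form as $dt$. Define $\eta$ by $\vartheta=dt+ab\,\eta$. Then (\ref{he}) gives $\sigma=\epsilon a^2\eta$. Splitting $TM$ orthogonally along $\mathcal D=\ker\vartheta$, we write
\begin{equation}\label{split}
g=|\vartheta|^2+a^2g_0,\qquad\Omega=2ab\,dt\wedge\eta-a^2b^2\eta\wedge\eta+a^2\Omega_0 .
\end{equation}
The first equation (\ref{curv}) is
\begin{equation}\label{sig}
d\sigma+\sigma\wedge\sigma=\epsilon\,\Omega ,
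\end{equation}
and this is equivalent to $d\eta+\lambda\eta\wedge\eta=\Omega_0$. In particular $\eta$ and $d\eta$ vanish on $\partial_t=\mathrm{grad}\,t$, so $\eta$ and $\Omega_0$ are invariant under its flow. They determine $\mathcal D$, $\mathcal R$ and the Hermitian structure of $\mathcal D$. This proves (\ref{model}).

Conversely, given (\ref{model}), formula (\ref{split}) defines an almost hyper-Hermitian structure, and $\sigma=\epsilon a^2\eta$ satisfies (\ref{sig}). Hence $d\Omega=\Omega\wedge\sigma-\sigma\wedge\Omega$. The three K\"ahler forms therefore generate a differential ideal, and the sum of their squares is closed. For $n\geq2$ these two properties imply that $g$ is quaternionic-K\"ahler \cite{Sw}. The equation for $d\Omega$ determines $\sigma$ when $n\geq2$. So $\sigma$ is the connection form of $H$, and $\nu=4\epsilon$.

The sections $h=bh_0$ and $e=-a\,\partial_t(h_0)$, with $\partial_t$ viewed in $\mathrm{Hom}_\HH(H,E)$, satisfy the first equation (\ref{he}). Its Ricci identity says that $Z^*(\nabla_Ye+Yh)$ is symmetric in $Y,Z$. This expression is then conjugate-linear over $\HH$ in both variables, so it vanishes. Thus $(h,e)$ is parallel.
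\end{proof}

We now prove the last claim of Proposition \ref{propone}. Let $M$ be complete and simply connected, with $\epsilon=-1$, and let $(h,e)$ be as above. Since $|dt|=1$, the gradient lines of $t$ are geodesics.

If $\lambda=0$, then $|h|=|e|$ has no zeros, and $t=\log|e|$ is defined on $M$. Its gradient flow identifies $M$ with $\RR\times L$, where $L=\{t=0\}$ is closed, hence complete. This is item 4.

If $\lambda=-1$, then $|h|=\sinh t$ and $|e|=\cosh t$. A descending gradient line reaches $N=\{h=0\}$, so $N$ is not empty. By (\ref{he}), $N$ is a closed submanifold with $TN=\mathrm{Hom}_\HH(H,e^\perp)$, and $e$ is parallel along it. So $N$ is totally geodesic, complete and quaternionic-K\"ahler, with $\epsilon=-1$. Its normal bundle is identified with $H|_N$ by $v\mapsto-ev^*$. Along the normal geodesic defined by a unit vector $v\in H_p$, the solution of (\ref{he}) in parallel frames is $h=v\sinh r$, $e=e_p\cosh r$. Hence the normal geodesics are exactly the gradient lines of $t$, and the normal exponential map $H|_N\to M$ is a diffeomorphism. Letting $t\to0$ in (\ref{split}) and in $\sigma=-a^2\eta$, we find that $g_0=g_N$ and that $-\eta$ is the connection form. This is item 3.

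If $\lambda=1$, then $|e|=\sinh t$, and a descending gradient line reaches a zero $p$ of $e$. Along the geodesic from $p$ with unit velocity $Y$ we have $h=h_p\cosh r$, $e=-Yh_p\sinh r$. All these geodesics are gradient lines, so $\exp_p$ is a diffeomorphism. Thus (\ref{model}) holds in polar coordinates, with $a=\sinh t$. Letting $t\to0$ shows that $g_0+|\eta|^2$ is the round metric of the unit sphere of $T_pM$, and that $\eta_Y(Z)=\ip{Yh_p}{Zh_p}$. So $M$ is the hyperbolic space $\HH H^n$. There $D$ is flat and has parallel sections with $\lambda=-1$, so $M$ belongs to item 3.

Conversely, the metrics in item 4 are clearly complete. In item 3, equation (\ref{sig}) for $N$ shows that $L$ has a $(-1)$-structure. The metric is smooth across the zero section, because $\cosh t$ is even and $\sinh t\cosh t$ is odd with derivative $1$ at $0$. A parallel section defined off a submanifold of codimension four extends across it. We apply this first to the fundamental $4$-form and then to $\Psi$. Finally, the metric is complete, since the map to $N\times[0,\infty)$ given by the projection and $t$ is proper and Lipschitz. Proposition \ref{propone} is proved.

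\section{Forms of type II and quotients}\label{two}

\begin{prop}\label{dev}
Let $M$ be simply connected, with $\epsilon=\pm1$, and suppose it has a form of type {\rm II}. Then there are a pair $(V,A)$, a principal bundle $\mathcal L\to M$ with connection, whose group is $\{e^{tA}\}$ modulo sign, and an equivariant local diffeomorphism $\mathcal L\to P_A$ which maps horizontal spaces isometrically to horizontal spaces. Under this map $1/\kappa=\ip{Ax}{Ax}$, where $\ip xx=\epsilon$.

Conversely, any local orbit space of any $P_A$ is quaternionic-K\"ahler and has a form of type {\rm II}. This form is Killing if and only if $A^2\in\RR\,\mathrm{Id}$, and in that case $\epsilon\kappa>0$.
\end{prop}

Given a form of type II, for any $\epsilon$, we define on $\mathcal V=H\oplus E\oplus H$ a connection $\hat D=\nabla+\Gamma$ and an endomorphism $\mathcal A$ by
\begin{equation}\label{mat}
\Gamma_Y=\begin{pmatrix}0&-\epsilon Y^*&0\\ Y&0&BY\\ 0&\kappa Y^*B&X^*BY\end{pmatrix},\quad
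\mathcal A=\begin{pmatrix}0&0&-\epsilon/\kappa\\ 0&B&BX/\kappa\\ 1&X^*B&(X^*BX+\epsilon\mu)/\kappa\end{pmatrix}.
\end{equation}
If $\epsilon\neq0$, then by (\ref{dk}) the Hermitian form $\epsilon^{-1}|h|^2+|e|^2+\kappa^{-1}|h'|^2$ is parallel. Moreover $\mathcal A$ is skew-Hermitian, with inverse
\begin{equation}\label{C}
\mathcal C=\begin{pmatrix}\mu&-X^*&1\\ X/\epsilon&\phi&0\\ -\kappa/\epsilon&0&0\end{pmatrix}.
\end{equation}
If $\epsilon=0$, the first rows in (\ref{mat}) vanish. On the subbundle $\{h=0\}$ the form $|e|^2+\kappa^{-1}|h'|^2$ is then parallel, and $\mathcal A$ is skew-Hermitian.

\begin{lem}\label{almost}
For any $\epsilon$, the endomorphism $\mathcal A$ is $\hat D$-parallel, and the curvature of $\hat D$ is $\hat R_{Y,Z}=-2\kappa\,g(BY,Z)\mathcal A$.
\end{lem}

\begin{proof}
For $\epsilon\neq0$, matrix multiplication gives
$$
[\Gamma_Y,\mathcal C]=\begin{pmatrix}X^*Y-Y^*X&T^*&0\\ -T/\epsilon&XY^*-YX^*&0\\ 2\kappa g(BX,Y)/\epsilon&0&0\end{pmatrix},
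$$
where $T=\epsilon(\phi Y-Y\mu)+\kappa BY$. So $\hat D\mathcal C=0$ is equivalent to (\ref{first}), (\ref{second}) and (\ref{dk}), with $u=\kappa B$. After substituting these equations, $\hat D_Y\mathcal A$ becomes an algebraic expression in the independent variables $\epsilon,\kappa,\phi,\mu,X,Y$, polynomial in $\epsilon$. It vanishes for all real $\epsilon\neq0$, hence also for $\epsilon=0$.

We have $\hat R=R+d^\nabla\Gamma+\Gamma\wedge\Gamma$. The first column and the middle entry of $d^\nabla\Gamma$ vanish. By (\ref{curv}), the first column of $\hat R_{Y,Z}$ is $(0,0,-2\kappa g(BY,Z))$. So $K=\hat R_{Y,Z}+2\kappa g(BY,Z)\mathcal A$ vanishes on the first summand of $\mathcal V$. As it commutes with $\mathcal A$, it vanishes on the third. By skewness (and the vanishing of the first row when $\epsilon=0$), only its middle entry remains. This entry is zero by (\ref{weyl}).
\end{proof}

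\begin{proof}[Proof of Proposition \ref{dev}]
Let $(V,A)$ be the value of $(\mathcal V,\mathcal A)$ at a base point. Let $\mathcal L$ be the holonomy bundle of $\hat D$, made of the parallel transports $\tau:V\to\mathcal V_p$, modulo sign. By Lemma \ref{almost} and the Ambrose--Singer theorem, its group is $\{e^{tA}\}$ modulo sign. We send $\tau$ to the preimage of the first summand of $\mathcal V_p$. This line lies in $P_A$, because $\mathcal A(h,0,0)=(0,0,h)$. The map intertwines $\tau\mapsto\tau e^{-tA}$ with the flow. Since $\hat D_Y(h,0,0)=(\nabla_Yh,Yh,0)$, it is an isometry between the horizontal spaces.

Conversely, on a local orbit space the trivial bundle $P_A\times V$ descends, by the diagonal action, to a bundle $\mathcal V$. Horizontal differentiation gives a connection $\hat D$ for which $A$ and the Hermitian form are parallel. By the formulas of Gauss and O'Neill, the Levi-Civita connection of $\mathrm{Hom}_\HH(H,E)$ is induced by the projections of $\hat D$ to $H$ and $E$. So the metric is quaternionic-K\"ahler.

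Write the elements of $\mathcal V$ as $h+e+Ah'$. The skew-Hermitian endomorphism $A^{-1}$ has last column $(1,0,0)$. It therefore has the form (\ref{C}), with $\phi$ invertible. The matrix of $\hat D$ is that in (\ref{mat}): the first column holds by definition, the third because $A$ is parallel, and the second because the Hermitian form is. The curvature of $\hat D$ has values in $\RR A$, so its upper left entry is zero, which gives $\nu=4\epsilon$. Now $\hat D(A^{-1})=0$ yields (\ref{first}) and (\ref{second}), with $u=\kappa B$.

If $X=0$, then (\ref{second}) gives $\mu=0$ and $\phi^2=-\epsilon\kappa$. So $\epsilon\kappa>0$ and $\mathcal C^2=-\epsilon\kappa\,\mathrm{Id}$. If $\mathcal C^2$ is scalar, its last column shows that $X=0$.
\end{proof}

By (\ref{square}), in the presence of a form of type II the operators $W_{Y,Z}$ have no common kernel at any point. A local form of type I then has $\phi=0$, hence $X=0$ and, if $\epsilon\neq 0$, $\mu=0$. So the two types exclude each other. Theorem \ref{local} now follows from Propositions \ref{dich}, \ref{propone} and \ref{dev}.

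\begin{rem}{\rm
Take $V$ positive definite and $A=\mathrm{diag}(ia_j)$, with positive integers $a_j$, not all equal. The quotient is a compact orbifold \cite{GL} with $W\neq0$ and with a non-Killing solution of (\ref{ck}). So the theorem of \cite{DP} does not extend to orbifolds.}
\end{rem}

\section{The complete quotients}\label{compl}

In this Section $\epsilon=-1$, so $V$ has index one or two.

\begin{prop}\label{proptwo}
The complete, simply connected manifolds with $\epsilon=-1$ which have a non-Killing form of type {\rm II} are those in item 5 of Theorem \ref{main}.
\end{prop}

Let $P$ be the set of lines $x\HH$ with $\ip xx=-1$ and $\ip x{Ax}=0$, and put $f=\ip{Ax}{Ax}$ on $P$. In index one, $f>0$ and $P_A=P$. In index two, $P_A=\{f<0\}$.

\begin{lem}\label{conn}
If not empty, $P$ is a connected manifold, and $0$ is a regular value of $f$.
\end{lem}

\begin{proof}
The differential $v\mapsto2\im\ip v{Ax}$ of $\ip x{Ax}$ is onto $\im\HH$, so $P$ is a manifold. Let $x\HH,y\HH\in P$. Multiplying $y$ by a unit quaternion, we may assume that $\ip x{Ay}$ is real and that $\re\ip xy\leq0$. The segment from $x$ to $y$ then defines a path in $P$.

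At a critical point of $f$ we have $A^2x=xr+Axq$, with Lagrange multipliers $r\in\RR$, $q\in\im\HH$. Pairing with $x$ gives $r=f$. If $f=0$, then $Ax=xq$. Pairing with $x$ again gives $q=0$, so $Ax=0$, which is impossible.
\end{proof}

A {\it Jordan plane} with parameter $c>0$ will mean $\HH^2$ with $\ip xy=-\bar x_1y_2-\bar x_2y_1$ and $Ax=i(cx_1+x_2,cx_2)$.

\begin{lem}\label{normal}
The following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $A$ is tame.
\item[{\rm(ii)}] There is no point of $P$ with $f>0$.
\item[{\rm(iii)}] For some $c>0$, $V$ is an orthogonal sum of positive lines with $A=ia_j$, $0<a_j\leq c$, negative lines with $A=ib_l$, $b_l\geq c$, and Jordan planes with parameter $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Inequality (\ref{tame}) holds on each summand in (iii), and (i) clearly implies (ii). Assume (ii). By the normal form of skew-Hermitian endomorphisms \cite{BC}, $V$ is an orthogonal sum of invariant blocks of two kinds.

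A block of the first kind is a sum $U_+\oplus U_-$ of dual, totally isotropic invariant subspaces, where $U_+$ contains a vector $x_+\neq0$ with $Ax_+=x_+z$, $z\in\CC$, $\re z>0$. Choose $x_-\in U_-$ with $\ip{x_-}{x_+}=-z^{-1}$, and put $x=x_++x_-$. Then
$$
\ip xx=-2\re z^{-1}<0,\qquad\ip x{Ax}=0,\qquad\ip{Ax}{Ax}=2\re z>0,
$$
contrary to (ii).

A block of the second kind is $\HH^m$ with $\ip xy=\pm\sum\bar x_jy_{m+1-j}$ and $A=i(a+S)$, where $a>0$ and $Sx=(x_2,\dots,x_m,0)$. For a real vector $x$ put $r_k=\ip x{S^kx}$. Then
$$
\Theta(x):=(\ip xx,\,-i\ip x{Ax},\,\ip{Ax}{Ax})=(r_0,\ ar_0+r_1,\ a^2r_0+2ar_1+r_2).
$$
The number $r_{m-1}=\pm x_m^2$ can be any non-zero number with the sign of the block, and $r_0,\dots,r_{m-2}$ can then be prescribed freely. If $m\geq3$, or if $m=2$ with sign $+$, we take $r_0=-1$, $r_1=a$ and $|r_2|<a^2$, again contrary to (ii). Only lines and Jordan planes remain.

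On a positive line or a Jordan plane with parameter $a$, the map $\Theta$ takes values arbitrarily close to $(1,a,a^2)$. On a negative line or a Jordan plane with parameter $b$, it takes values arbitrarily close to $-(1,b,b^2)$. If $a>b$, a real combination of two such vectors has middle entry $0$ and $\Theta$ close to $(b-a,0,ab(a-b))$. This is excluded, so always $a\leq b$, which is (iii).
\end{proof}

In the diagonal situation of item 5(b) we use the coordinates $x_lx_0^{-1}=\zeta_l+\xi_lj$, with $\zeta_l,\xi_l\in\CC$. The flow multiplies $\zeta_l$ by $e^{i(a_l-a_0)t}$. On $P$ we have
\begin{equation}\label{ell}
\sum_{l\geq1}a_l(|\zeta_l|^2-|\xi_l|^2)=a_0,\qquad\sum_{l\geq1}(|\zeta_l|^2+|\xi_l|^2)<1 .
\end{equation}
So at each point of $P$ some $\zeta_l$ with $l\in I$ is non-zero.

\begin{lem}
In Proposition \ref{dev}, suppose that $M$ is complete and that the form is not Killing. Then $A$ is as in item 5, and $M=M_A$.
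\end{lem}

\begin{proof}
Extend the horizontal metrics of $\mathcal L$ and $P_A$ by making the generator of the flow a unit normal. Then $\mathcal L$ is complete and $\mathcal L\to P_A$ is a local isometry. It is therefore a covering of a component $P_0$ of $P_A$.

Suppose the index is two and $A$ is not tame. By Lemmas \ref{conn} and \ref{normal}, $P_0$ has a boundary point in $P$, where $f=0$ and $df\neq0$. So there is a smooth curve $x(r)$, $0\leq r\leq r_0$, with $\ip xx=-1$ and $f=-r$, which lies in $P_0$ for $r>0$. The $E$-component of $x'$ has squared norm
$$
\ip{x'}{x'}+|\ip x{x'}|^2+|\ip{Ax}{x'}|^2/r=O(1/r).
$$
Lifting to $\mathcal L$ and projecting to $M$, we obtain a curve of finite length on which $\kappa=-1/r$ is unbounded. This contradicts completeness. So in index two we are in case 5(c).

In both indices $P_A=P$ is now connected. Its universal cover fibres over $M$, with connected fibres because $M$ is simply connected. The fibres are thus the orbits, and $M=M_A$.

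In index one, $A$ is not tame, since $P\neq\emptyset$. If $\{e^{tA}\}$ is unbounded we are in case 5(a). Otherwise $A$ is diagonal, and $I\neq\emptyset$ by (\ref{ell}). Suppose $|I|\geq2$. The equations $\xi=0$, $\zeta_l=0$ for $l\notin I$, and $\sum_Ia_l|\zeta_l|^2=a_0$ define an invariant, simply connected sphere in $P$, which lifts to $\mathcal L$. For each $l\in I$ it contains an orbit of period $2\pi/(a_l-a_0)$. The structure group acts freely on $\mathcal L$, so $\exp\frac{2\pi A}{a_l-a_0}=\pm\mathrm{Id}$. Hence $(a_k-a_0)/(a_l-a_0)$ is a positive integer for all $k,l\in I$, and these $a_l$ coincide. This is case 5(b).
\end{proof}

The following Lemma, together with Proposition \ref{dev}, completes the proof of Proposition \ref{proptwo}.

\begin{lem}
For $A$ as in item 5, $M_A$ is a complete, simply connected manifold.
\end{lem}

\begin{proof}
In all cases $P_A=P$. In 5(a) and 5(b), $P$ is not empty by Lemma \ref{normal}. In 5(c) it is not empty because, on a negative definite plane, the skew-Hermitian form $\ip x{Ay}$ has an isotropic vector, as one sees by diagonalizing it.

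To see that $M_A$ is a simply connected manifold, it is enough to find one of two things: a free proper action of $\RR$ or $S^1$ on $P$ induced by the flow, or a map from $P$ to $\RR$ or $S^1$ which increases at a constant non-zero rate along the flow. In the second case the universal cover is the product of $\RR$ and a slice.

In 5(a), $\{e^{tA}\}$ is a closed subgroup isomorphic to $\RR$, so it acts properly and freely on $\HH H^{n+1}\supset P$. In 5(b), if $I=\{l\}$ we use the map $\arg\zeta_l$. If $|I|\geq2$, the flow is a free circle action, by (\ref{ell}).

In 5(c) we use Lemma \ref{normal}(iii). Since $E$ is positive definite, no null or negative vector $v\neq0$ is orthogonal to both $x$ and $Ax$. If there is a Jordan plane, its coordinate $x_2$ therefore has no zeros on $P$. The $i$-component of $x_1x_2^{-1}$ then increases at rate one along the flow. Otherwise there are two negative lines, with coordinates $x_0,x_1$ and parameters $b_0,b_1$, and $x_0$ has no zeros. Write $x_1x_0^{-1}=\zeta+\xi j$ and normalize $x_0=1$. If $\xi=0$, the $i$-component of $\ip x{Ax}=0$ gives
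$$
c(1+|x_1|^2)\leq b_0+b_1|x_1|^2\leq\sum_{l\geq2}a_l|x_l|^2\leq c\sum_{l\geq2}|x_l|^2 ,
$$
contrary to $\ip xx<0$. So $\arg\xi$ is defined on $P$, and it increases at rate $b_0+b_1$.

For completeness, it suffices to show that horizontal curves of finite length converge in $P$. In index one this holds because $P$ is closed in $\HH H^{n+1}$. In index two, (\ref{tame}) gives $|f|\geq c^2$. Applied to $A^{-1}e=(-X^*e,\phi e,0)$, it also gives $|e|\leq c|\phi e|$. So $B$ has operator norm at most $c$.

Consider a horizontal curve of unit speed, represented by $x(t)$ with $\ip xx=-1$ and $x'=Yx\in E$. Write a fixed $v\in V$ as $h+e+Ah'$ along the curve, and put
$$
\|v\|_t^2=|h|^2+|e|^2+|f|\,|h'|^2=2|e|^2-\ip vv .
$$
By (\ref{mat}), $\nabla_Ye=-Yh-BYh'$, so $|\nabla_Ye|\leq2\|v\|_t$ and $|\frac d{dt}\|v\|_t^2|\leq8\|v\|_t^2$. On a bounded interval the norms $\|\cdot\|_t$ are therefore uniformly equivalent. Since $\|x'(t)\|_t=1$, the curve $x(t)$ converges in $V$, and the limit defines a point of $P$.
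\end{proof}

\section{The Ricci-flat case}\label{flat}

In this Section $M$ is complete and simply connected, with $\nu=0$. So $H$ is trivial, $E=TM$, and $Q$ has a parallel basis $J_1,J_2,J_3$.

\begin{prop}\label{propzero}
The manifold $M$ has a non-Killing conformal-Killing $2$-form if and only if it is as in item 2 of Theorem \ref{main}.
\end{prop}

Compatibility is no longer automatic. The first two Lemmas deal with this.

\begin{lem}\label{noncomp}
If a conformal-Killing $2$-form $\psi$ is not compatible, then $R_{X,Y}=0$ for all $Y$.
\end{lem}

\begin{proof}
The part of $\psi$ orthogonal to $\spp(E)$ is $\psi'=\sum J_iS_i$, where the $S_i$ are symmetric and commute with $Q$. By Lemma \ref{stab}, $[\psi,R_{Y,Z}]\in\spp(E)$. So $[\psi',R_{Y,Z}]=0$, and each $S_i$ commutes with all $R_{Y,Z}$. By hypothesis one of them, say $S$, is not scalar on some open set.

At a point, let $T_0$ be the common kernel of the $R_{Y,Z}$, and call a subspace invariant if they all preserve it. If $F$ is invariant, the symmetries of the curvature tensor show that it vanishes whenever one argument is in $F$ and another in $F^\perp$. Let $F\neq F'$ be minimal invariant subspaces of $T_0^\perp$. For $Y,Z\in F$ we have $R_{Y,Z}F'\subset F\cap F'=0$. So the projection of $F'$ to $F$ lies in $T_0$, and $F'\perp F$. There are thus finitely many minimal subspaces, and $e^{t\psi}$ preserves each. Hence $\psi$ preserves every invariant subspace of $T_0^\perp$.

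On a smaller open set, the eigenspaces of $S$ on $T_0^\perp$ form smooth subbundles. Let $F$ be one of them. It is preserved by $\psi$ and $Q$, and $F^\perp\neq0$. For sections $Z,Z'$ of $F^\perp$ and $Y_i$ of $F$, the second Bianchi identity in $Z,Z',Y_1$ reduces to $R([Z,Z'],Y_1,Y_2,Y_3)=0$. So $F^\perp$ is integrable. Its leaves are complex for each $J_i$, hence totally geodesic. Then $(\nabla_Z\psi)Z\in F^\perp$, and (\ref{ck2}) gives $X\in F^\perp$. As this holds for every $F$, we have $X\in T_0$ on an open set. Einstein metrics and their Killing fields are real analytic, so $X\in T_0$ everywhere.
\end{proof}

\begin{lem}\label{null}
If $X\not\equiv0$ and $R_{X,Y}=0$ for all $Y$, then $M$ is flat.
\end{lem}

\begin{proof}
A complete manifold with a homothetic, non-Killing vector field is flat \cite[Ch.~VI, \S3]{KN}. The endomorphism $K=\nabla X$ is parallel, so $M=M_1\times M_2$, with $TM_1=\ker K$. The component $X_1$ of $X$ is parallel. On $M_2$ we have $\nabla(K^{-1}X_2)=\mathrm{Id}$, so $M_2$ is flat. Write $M=M'\times\RR^k$, where $M'$ has no flat factor. We have shown that $X$ is tangent to $\RR^k$ and constant along $M'$.

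Choose a parallel field $Z$ and a slice $M'\times\{z\}$ on which the constant $g(X,Z)$ is not zero. For $Y$ tangent to the slice, (\ref{ck2}) gives $g(\nabla_Y(\psi Z),Y)=g(X,Z)|Y|^2$. So the tangential part of $\psi Z$ is homothetic and not Killing. Hence $M'$ is flat, that is, a point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propzero}]
Suppose $M$ is not flat and $X\not\equiv0$. By Lemmas \ref{noncomp} and \ref{null}, $\psi$ is compatible. It is of type II, since for type I the field $X$ is parallel and Lemma \ref{null} applies.

We claim that $\kappa>0$. By (\ref{second}) and (\ref{dk}), $|X|^2+\kappa$ is constant. Suppose $v=-\kappa>0$. Since $\det_\RR B$ is a constant multiple of $v^4$, Bochner's formula and the inequality of arithmetic and geometric means give
$$
\mathrm{tr}\,\nabla^2v=2|\nabla X|^2=2v^2|B|^2\geq c\,v^{2+2/n},\qquad c>0 .
$$
On a complete manifold with non-negative Ricci curvature, an inequality $\mathrm{tr}\,\nabla^2v\geq cv^p$ with $c>0$, $p>1$ has no positive solution \cite{CY}. This proves the claim.

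Now use Lemma \ref{almost}. The affine spaces $\{h=1\}\subset\mathcal V$ are flat hyper-K\"ahler spaces $\HH^{n+1}$, preserved by parallel transport, and $\mathcal A$ defines on them a triholomorphic Killing field $\xi$. The image of its linear part is $\{(0,e,X^*e)\}$. This has dimension $n$ and does not contain $\mathcal A(1,0,0)=(0,0,1)$. So at the base point, in suitable coordinates and up to a constant factor,
$$
\xi(z,w)=(A_0z,1),\qquad A_0=\mathrm{diag}(ia_1,\dots,ia_n),\quad a_j>0.
$$
Its moment map is $m(z,w)=z^*A_0z+\bar w-w$, with $dm=2\im\ip\cdot\xi$. As in Proposition \ref{dev}, the map $\tau\mapsto\tau^{-1}(1,0,0)$ from the holonomy bundle to $\HH^{n+1}$ is equivariant, and sends horizontal spaces isometrically onto $(\xi\HH)^\perp$. So $m$ is constant on its image, and after a translation in $w$ it is zero. We obtain a local isometry from $M$ to $m^{-1}(0)/\RR$, which is diffeomorphic to $\HH^n$. As $M$ is complete, it is an isometry.

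Conversely, flat space carries the non-Killing solution $x\wedge Z$, where $x$ is the position vector and $Z\neq0$ is constant. The quotient $m^{-1}(0)/\RR$ is complete, because $m^{-1}(0)$ is closed and the action is free, proper and isometric. Put $k=(0,1)$ and, for $x=(z,w)$,
$$
\Phi_x=(A_0^{-1}\oplus0)-xk^*+kx^*.
$$
This field of skew-Hermitian endomorphisms is invariant under the flow, and $\Phi_x\xi=k\,m(x)$. Along $m^{-1}(0)$ it thus restricts to an endomorphism $\phi$ of $E=(\xi\HH)^\perp$. Let $\mu=w-\bar w$, and let $X$ be the projection of $-k$ to $E$. The Levi-Civita connection of the quotient is the projection of the flat one, so (\ref{first}) holds. Finally, $X\neq0$ where $z\neq0$.
\end{proof}

If $\nu>0$, a complete $M$ is compact by Myers' theorem, and item 1 is the theorem of \cite{DP} recalled in the Introduction. If $\nu<0$, we apply Propositions \ref{dich}, \ref{propone} and \ref{proptwo}. With Proposition \ref{propzero}, this proves Theorem \ref{main}.

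\section{The dimension of the space of solutions}

Let $\mathrm{ck}_2(M)$ be the dimension of the space of conformal-Killing $2$-forms.

\begin{prop}
Let $M^{4n}$, $n\geq2$, be a simply connected quaternionic-K\"ahler manifold with $\nu\neq0$, not necessarily complete. If $W=0$, then $\mathrm{ck}_2(M)=(n+1)(2n+3)$. Otherwise
$$
\mathrm{ck}_2(M)\in\{0,1\}\cup\{k(2k+1):1\leq k\leq n-1\},
$$
and the value $1$ occurs exactly in case {\rm II} of Theorem \ref{local}. Each positive value is attained by a complete manifold with $\nu<0$.
\end{prop}

\begin{proof}
Suppose there is a form of type II, so that the only form of type I is zero. For two forms of type II, (\ref{square}) shows that the endomorphisms $\phi$ are proportional at a given point. A non-trivial linear combination then has $\phi=0$ at that point. It is of type I, hence zero. So $\mathrm{ck}_2(M)=1$.

Otherwise $\mathrm{ck}_2(M)=k(2k+1)$ by Lemma \ref{parallel}, and $k=n+1$ if and only if $W=0$. Let $1\le k\leq n$, and let $\mathcal K\subset\mathcal T$ be spanned by the parallel sections. If $\mathcal K$ contained $H$ over an open set, differentiation would give $\mathcal K=\mathcal T$. So, on a dense set, $\mathcal K$ projects injectively to $E$, with image in the common kernel of the $W_{Y,Z}$. As $W\not\equiv0$, we get $k\leq n-1$.

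The value $1$ is attained in item 5 of Theorem \ref{main}, and $k=n+1$ by $\HH H^n$. For the others, consider item 3 and its parallel section $s=(h,e)$. From $R^Ds=0$ we get $W_{\partial_t,Y}=0$ for all $Y$. Radial parallel transport therefore identifies $s^\perp$, with its connection, with the pull-back of its restriction to $N$. This restriction is the bundle $\mathcal T$ of $N$. So passing from $N$ to $M$ raises $k$ by exactly one.

Start from the non-compact dual of $\mathrm{Gr}_2(\CC^{m+2})$, with $m=n-k\geq1$. It is contractible. The kernel of its tensor $W\neq0$ is parallel, hence trivial, so its bundle $\mathcal T$ has no non-zero parallel section. Applying the construction $k$ times gives a complete metric on $\RR^{4n}$ with $\mathrm{ck}_2=k(2k+1)$.
\end{proof}

\end{document}
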